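\documentclass[11pt,a4paper]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{exmp}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}
\begin{frontmatter}

\title{A sharp reproduction number criterion for non-monotone delayed equations with dispersal, with applications to Nicholson systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study non-monotone delayed population models in heterogeneous habitats, including patch systems with reversible dispersal and local or nonlocal reaction-diffusion equations on bounded domains. For sublinear birth functions, the positive equilibrium is shown to be unique whatever the birth rate, and two criteria for its global attractivity are given. For Nicholson's nonlinearity, the equilibrium attracts all positive solutions, for every delay distribution common to the habitat, whenever the basic reproduction number satisfies $1<R_0\le e^2$. On each reversible network, this condition is necessary and sufficient for global asymptotic stability for all delays and all crowding coefficients. Without reversibility, we characterize by a determinantal condition the positive dispersal kernels for which sublinearity alone implies uniqueness. All positive semidefinite and all totally nonnegative kernels satisfy it.
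\end{abstract}

\end{frontmatter}

\section{Introduction}

For the Nicholson's blowflies equation \cite{GBN}
\begin{equation}\label{N}
N'(t)=-\delta N(t)+\beta N(t-\tau)e^{-cN(t-\tau)},
\end{equation}
the behavior which holds for all delays is decided by one number, $R_0=\beta/\delta$. The population dies out if $R_0\le1$, it settles at the positive equilibrium if $1<R_0\le e^2$, and large delays destabilize this equilibrium if $R_0>e^2$. In a heterogeneous habitat, $R_0$ becomes the spectral radius of a next generation operator, and it is well known that $R_0=1$ still separates extinction from persistence. For the second threshold, the available criteria impose bounds at each point of the habitat.

The purpose of this paper is to show that $R_0$ governs the second threshold too, provided that dispersal is reversible, and to settle the uniqueness of the equilibrium for arbitrary birth rates. We have two families of models in mind. The first consists of the systems with patch structure
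\begin{equation}\label{patch}
x_i'(t)=-d_ix_i(t)+\sum_{j\ne i}a_{ij}x_j(t)+\int_{[0,\tau]}f_i(x_i(t-s))\,d\eta(s),\quad i=1,\dots,n,
\end{equation}
where $\eta$ is a probability measure. The second is the nonlocal model of So, Wu and Zou \cite{SWZ}, in its version for a bounded domain $\Omega$ \cite{LSZZ}:
\begin{equation}\label{SWZ}
u_t=d\Delta u-\delta u+\int_\Omega \Gamma_\alpha(x,y)f(y,u(t-\tau,y))\,dy .
\end{equation}
Here $\Gamma_\alpha$ is the kernel of $e^{\alpha\Delta}$ and accounts for the movement of juveniles; $\alpha=0$ gives the usual local equation. The birth function is only required to have a decreasing per capita rate, the main example being
\begin{equation}\label{Ricker}
f(x,u)=\beta(x)\,u\,e^{-c(x)u}.
\end{equation}

We recall the closest results. Nicholson systems with patch structure were studied in \cite{BIT,FariaRost}. For $c_i=1$, Faria and R\"ost \cite{FariaRost} proved global asymptotic stability when $1<\beta_i/(d_i-\sum_ja_{ij})\le e^2$ in every patch. Faria \cite{Faria} treated periodic systems and, for constant coefficients, obtained the weighted condition
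\begin{equation}\label{Far}
1<\frac{\beta_iv_i}{d_iv_i-\sum_{j\ne i}a_{ij}v_j}<\exp\Big(\frac{2\min_j v_jc_j}{\max_j v_jc_j}\Big),\quad i=1,\dots,n,
\end{equation}
for some positive vector $v$. She also pointed out that averages of the coefficients, in her case over time, should give sharper criteria than pointwise values. Later conditions, such as those in \cite{SV}, remain pointwise.

For the local diffusive equation, global attractivity in the range $\beta/\delta\le e^2$ is due to So and Yang \cite{SoYang} for the Dirichlet problem and to Yi and Zou \cite{YZ08} for the Neumann problem. For \eqref{SWZ}, even the uniqueness of the positive steady state is a difficulty. Krasnosel'skii's theorem \cite{Kras} needs a monotone $f$, and the theorem of Brezis and Oswald \cite{BO} needs a local equation. Uniqueness and attractivity were obtained in \cite{GYZ,YZ13,YuanChen} under conditions which restrict the birth function; see also \cite{ZuoShi}, and \cite{Mei} for threshold results for a related equation with integral dispersal. As far as we know, uniqueness for all birth rates has remained open.

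Our main result is Theorem \ref{main}. For the nonlinearity \eqref{Ricker}, with $\beta$ and $c$ varying arbitrarily in space, it gives the following conclusions for \eqref{SWZ} and for \eqref{patch} with reversible dispersal:
\begin{itemize}
\item for every $R_0>1$ there is exactly one positive equilibrium;
\item if $1<R_0\le e^2$, it attracts all positive solutions, for all delays;
\item for larger $R_0$, it does so if $\sup\beta$ times the mean delay is at most $e^2$.
\end{itemize}
The second statement cannot be improved on any network (Theorem \ref{iff}). The proof uses no comparison principle and no pointwise estimate of the equilibrium. The slopes of the birth function are bounded above and below in the sense of quadratic forms, and this leads to an energy inequality of the kind used in the circle criterion of control theory \cite{Zames}. Our results concern autonomous equations, and we do not determine the exact delay threshold for $R_0>e^2$.

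The paper is organized as follows. Section 2 contains the hypotheses and the extinction threshold. The main theorem is proved in Section 3. In Section 4 reversibility is dropped, and we find the exact condition on the dispersal kernel for uniqueness. Section 5 is devoted to Nicholson systems and to examples which delimit the results.

\section{Preliminaries}

Let $(\Omega,m)$ be a finite measure space and $H=L^2(\Omega,m)$, with inner product $\ip\cdot\cdot$ and norm $\|\cdot\|$. A function is called \emph{positive} if it is positive a.e. Bounded functions are identified with multiplication operators, inequalities between self-adjoint operators are meant in the sense of quadratic forms, and $r(\cdot)$ is the spectral radius. We write $f(u)$ for $x\mapsto f(x,u(x))$, and consider
\begin{equation}\label{eq}
u'(t)=-Mu(t)+\int_{[0,\tau]}e^{-\alpha(s)L}f(u(t-s))\,d\eta(s),\qquad M=\delta+L,
\end{equation}
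under the following hypotheses:
\begin{itemize}
\item[(H1)] $\delta>0$, and $L\ge0$ is self-adjoint in $H$. For $t>0$, $e^{-tL}$ is bounded from $H$ to $L^\infty$, $e^{-tL}1\le1$, and $e^{-tL}v$ is positive whenever $0\le v\ne0$.
\item[(H2)] $\eta$ is a Borel probability measure on $[0,\tau]$, with mean $\bar\tau$, and $\alpha:[0,\tau]\to[0,\infty)$ is continuous.
\item[(H3)] $f(x,u)=u\,g(x,u)$ is bounded on $\Omega\times[0,\infty)$, measurable in $x$, and Lipschitz in $u$ uniformly in $x$. Each $g(x,\cdot)$ is continuous, positive and strictly decreasing. With $\beta:=g(\cdot,0)$, we have $g(x,u)/\beta(x)\to1$ as $u\to0$, uniformly in $x$.
\item[(H4)] $k\in L^\infty$ is nonnegative, and $f(x,u)-f(x,v)>-k(x)(u-v)$ for $u>v\ge0$.
\end{itemize}
Hypothesis (H4) only gives a name to a bound for the downward slopes: by (H3), it holds for every large constant $k$.

\begin{exmp}\label{expatch}
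For \eqref{patch}, suppose that $A=[a_{ij}]\ge0$ (with $a_{ii}=0$) is irreducible and that $\diag(d_i)-A$ is a non-singular M-matrix. The network is called \emph{reversible} if $a_{ij}\pi_j=a_{ji}\pi_i$ for some $\pi_1,\dots,\pi_n>0$. This is the case if $A$ is symmetric, and also, with arbitrary rates, if $n=2$ or the patches form a tree. Take a positive vector $v$ and $\delta>0$ with $(\diag(d_i)-A)v=\delta v$. In the variables $u_i=x_i/v_i$, with weights $m_i=v_i^2/\pi_i$, a reversible system has the form \eqref{eq} with $\alpha=0$ and $L1=0$, and (H1) holds.
\end{exmp}

\begin{exmp}
On a smooth bounded connected domain, (H1) holds for $L=-\mathrm{div}(d(x)\nabla)+\delta_1(x)$, with $d$ bounded and uniformly elliptic, $0\le\delta_1\in L^\infty$, and Dirichlet or Neumann conditions \cite{Davies}. In particular, \eqref{SWZ} is of the form \eqref{eq}.
\end{exmp}

By (H1), $e^{-tL}$ is a Hilbert--Schmidt operator, so $H$ has an orthonormal basis $(e_j)$ with $Me_j=\mu_je_j$, $\mu_j\ge\delta$. Define
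$$K=\int e^{-\alpha(s)L}d\eta(s),\qquad G=M^{-1}K,\qquad S=G^{1/2},\qquad \delta_0=1/\|G\|\ge\delta .$$
Then $Ke_j=\kappa_je_j$ with $0<\kappa_j\le1$, and $Ge_j=(\kappa_j/\mu_j)e_j$. The operator $G$ is compact, self-adjoint and nonnegative, is bounded on $L^\infty$, and sends nonzero nonnegative functions to positive ones. The equilibria of \eqref{eq} are the nonnegative solutions of $u=Gf(u)$. Thus they are bounded, and either zero or positive. For $0\le b\in L^\infty$, put
$$\rho(b)=r(Gb)=\|SbS\|=\|b^{1/2}Gb^{1/2}\|,\qquad R_0=\rho(\beta).$$

If $b$ is positive, then $\rho(b)$ is an eigenvalue of $Gb$ with a positive eigenfunction $\psi$, and no other eigenvalue has one. Indeed, the quadratic form of $b^{1/2}Gb^{1/2}$ has a nonnegative maximizer $\varphi$ on the unit sphere, and we take $\psi=G(b^{1/2}\varphi)$. If $G(bw)=\lambda w$ with $w$ positive, pairing with $b\psi$ gives $\lambda=\rho(b)$.

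Initial conditions are nonnegative functions $\phi\in C([-\tau,0];H)$ which are bounded in $L^\infty$ and satisfy $\phi(0)\ne0$. Extend $f$ by $0$ for $u<0$. The contraction principle gives a unique mild solution $u\in C([-\tau,\infty);H)$. It is bounded in $L^\infty$ and positive for $t>0$, and we call it a \emph{positive solution}. The variation of constants formula gives
\begin{equation}\label{smooth}
0\le u(t)-e^{-\varepsilon M}u(t-\varepsilon)\le\varepsilon\sup f,\qquad t\ge\varepsilon>0 .
\end{equation}
Since $e^{-\varepsilon M}$ is compact, the orbit $\{u(t):t\ge0\}$ is precompact in $H$. By \eqref{smooth} again, $u$ is then uniformly continuous in $H$. If $w$ is an equilibrium, \eqref{smooth} yields $\|u(t)-w\|_\infty\le C_\varepsilon\|u(t-\varepsilon)-w\|+\varepsilon\sup f$. Hence convergence to $w$ in $H$ implies uniform convergence.

The next result is of a standard type. The functional $V$ in its proof is adapted from \cite{FariaRost}.

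\begin{thm}\label{thr}
Assume (H1)--(H3).

(i) If $R_0\le1$, all positive solutions of \eqref{eq} tend to $0$ uniformly.

(ii) If $R_0>1$, no positive solution tends to $0$, and there is a positive equilibrium.
\end{thm}

\begin{proof}
Take a positive $\psi$ with $G(\beta\psi)=R_0\psi$. For a positive solution, the function
$$V(t)=\Big\langle M^{-1}(\beta\psi),\ u(t)+\int_{[0,\tau]}\int_{t-s}^te^{-\alpha(s)L}f(u(t'))\,dt'\,d\eta(s)\Big\rangle$$
is positive and satisfies $V'=\ip{\psi}{R_0f(u)-\beta u}$.

If $R_0\le1$, the nonnegative function $\ip\psi{\beta u(t)-f(u(t))}$ is integrable and uniformly continuous, so it tends to $0$. Since $f(x,u)<\beta(x)u$ for $u>0$, the only limit point of $u(t)$ is $0$.

Let $R_0>1$. If $u(t)\to0$, then $V(t)\to0$, while $V'(t)\ge0$ for large $t$ by (H3). This is impossible. Finally, let $F(x,u)=\int_0^uf(x,v)\,dv$ and $E(\xi)=\frac12\|\xi\|^2-\int F(x,S\xi)\,dm$. This functional is coercive and weakly lower semicontinuous on $H$. By dominated convergence,
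$$\varepsilon^{-2}E(\varepsilon S(\beta\psi))\to\tfrac12(R_0-R_0^2)\ip{\beta\psi}\psi<0\quad\text{as }\varepsilon\to0^+ .$$
A minimizer $\xi$ therefore has $S\xi\ne0$ and $\xi=Sf(S\xi)$, so $S\xi$ is a positive equilibrium.
\end{proof}

\section{Uniqueness and global attractivity of the positive equilibrium}

We begin with two lemmas. The first one replaces pointwise bounds on the slopes of $f$ by two operator inequalities. Its proof is the variational description of the parallel sum of Anderson and Duffin \cite{AD}.

\begin{lem}\label{key}
Let $p,q,k\in L^\infty$, with $q$ positive, $k\ge0$ and $-k\le p\le q$. Suppose that
$$SqS\le I,\qquad SkS\le\Lambda,$$
for a bounded self-adjoint operator $\Lambda$. For $\xi\in H$, put $z=S\xi$ and $\zeta=S(pz)$. Then
\begin{equation}\label{keyineq}
\int_\Omega\frac{(q-p)(p+k)}{q+k}\,z^2\,dm\le Q(\xi,\zeta):=\ip{\xi-\zeta}{(I+\Lambda)^{-1}(\Lambda\xi+\zeta)} .
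\end{equation}
\end{lem}

\begin{proof}
Let $T=SpS$, so that $\zeta=T\xi$, and define
$$\xi_1=(I+\Lambda)^{-1}(\Lambda\xi+\zeta),\qquad\xi_2=(I+\Lambda)^{-1}(\xi-\zeta).$$
Then $\xi_1+\xi_2=\xi$ and $\xi_1-\Lambda\xi_2=\zeta$, whence $(I-T)\xi_1=(\Lambda+T)\xi_2$. It follows that
$$Q(\xi,\zeta)=\ip\xi{(I-T)\xi_1}=\ip{\xi_1}{(I-T)\xi_1}+\ip{\xi_2}{(\Lambda+T)\xi_2}.$$
By hypothesis, $I-T\ge S(q-p)S$ and $\Lambda+T\ge S(p+k)S$. With $z_i=S\xi_i$, we obtain
$$Q(\xi,\zeta)\ge\int_\Omega\big[(q-p)z_1^2+(p+k)z_2^2\big]dm .$$
Now use $z_1+z_2=z$ and the inequality $(a+b)(az_1^2+bz_2^2)\ge ab(z_1+z_2)^2$, with $a=q-p$ and $b=p+k$.
\end{proof}

\begin{lem}\label{freq}
Let $\nu$ be a probability measure on $[0,\tau]$ with mean $\sigma$, and let $\mu>0$, $\lambda\ge0$ satisfy
\begin{equation}\label{lam}
(\lambda-1)\,\mu\sigma\,(1+\mu\sigma)\le1 .
\end{equation}
Let $h\in L^2(0,T)$ be extended by zero, and let $w'=-\mu w+\mu\int h(t-s)\,d\nu(s)$, $w(0)=0$. Then
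$$\int_0^Tw^2\,dt\le\int_0^Th^2\,dt,\qquad\int_0^T(w-h)(\lambda w+h)\,dt\le0 .$$
\end{lem}

\begin{proof}
Solve the equation on $[0,\infty)$ and write $\int e^{-i\omega s}d\nu(s)=X-iY$, with $X,Y$ real. The Fourier transforms satisfy $\hat w=W\hat h$, where $W=\mu(X-iY)/(\mu+i\omega)$. As $|W|\le1$, the first inequality follows. For $t>T$ the second integrand equals $\lambda w^2\ge0$. By Plancherel's theorem, it is therefore enough to prove that
$$\re\big[(W-1)(\lambda\overline W+1)\big]=\lambda|W|^2+(1-\lambda)\re W-1\le0 .$$
This is clear if $\lambda\le1$. If $\lambda>1$, multiplication by $\mu^2+\omega^2$ turns it into
\begin{equation}\label{XY}
(\lambda-1)\big[\mu^2(X^2+Y^2-X)+\mu\omega Y\big]\le\omega^2+\mu^2(1-X^2-Y^2).
\end{equation}
We have $|Y|\le|\omega|\sigma$ and $1-X\le|\omega|\sigma$. If $X\ge0$, then $X^2+Y^2-X\le Y^2\le\omega^2\sigma^2$. If $X<0$, then $X^2+Y^2-X\le1-X\le(1-X)^2\le\omega^2\sigma^2$. So the bracket in \eqref{XY} is at most $\omega^2\mu\sigma(1+\mu\sigma)$, and \eqref{XY} follows from \eqref{lam}.
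\end{proof}

\begin{thm}\label{main}
Assume (H1)--(H4) and $R_0>1$. Then \eqref{eq} has exactly one positive equilibrium $u^*$. Moreover, $\|u(t)-u^*\|_\infty\to0$ for every positive solution, provided that one of the following conditions holds:
\begin{itemize}
\item[(a)] $\rho(k)\le1$;
\item[(b)] $k$ is constant and $(k-\delta_0)\,\bar\tau\,(1+\delta_0\bar\tau)\le1$. This is so, in particular, if $k\bar\tau\le1$.
\end{itemize}
\end{thm}

\begin{proof}
We proceed in four steps.

\smallskip
(i) \emph{The dissipation functional.} Let $u^*$ be a positive equilibrium, given by Theorem \ref{thr}, and let $q=g(\cdot,u^*)$. Since $G(qu^*)=u^*$, we have $\rho(q)=1$, and so $SqS\le I$. For a bounded $u\ge0$, put
$$z=u-u^*,\qquad y=f(u)-f(u^*),\qquad p=y/z,$$
with $p=0$ where $z=0$. Note that $(q-p)z=u\,(g(\cdot,u^*)-g(\cdot,u))$. By (H3) and (H4), we have $-k\le p\le q$, and both inequalities are strict where $u\notin\{0,u^*\}$. Hence
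$$\cD(u):=\int_\Omega\frac{(q-p)(p+k)}{q+k}z^2\,dm=\int_\Omega\frac{(qz-y)(y+kz)}{q+k}\,dm$$
is nonnegative, and $\cD(u)=0$ implies that $u(x)\in\{0,u^*(x)\}$ a.e.

Both $|qz-y|$ and $|y+kz|$ are at most $(q+k)|z|$. So the derivative of the last integrand with respect to $u$ is bounded by a constant times $|z|$. Consequently, $\cD$ is Lipschitz for the norm of $H$ on bounded subsets of $L^\infty$.

\smallskip
(ii) \emph{Uniqueness.} Let $u$ be a positive equilibrium and $\xi=Sy$. Then $S\xi=Gy=z$ and $S(pz)=\xi$. Lemma \ref{key} with $\Lambda=SkS$ gives $\cD(u)\le Q(\xi,\xi)=0$. Since $u$ is positive, $u=u^*$.

\smallskip
(iii) \emph{The energy estimate.} Take $\Lambda=I$ in case (a) and $\Lambda=kG$ in case (b). In both cases $SkS\le\Lambda$ and $\Lambda e_j=\lambda_je_j$. Consider the probability measures
$$d\nu_j(s)=\kappa_j^{-1}e^{-\alpha(s)(\mu_j-\delta)}d\eta(s),$$
whose means satisfy $\sigma_j\le\bar\tau/\kappa_j$.

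We check \eqref{lam} for $(\lambda_j,\mu_j,\sigma_j)$. There is nothing to prove if $\lambda_j\le1$. Otherwise we are in case (b), and $\lambda_j=k/b_j$ with $b_j=\mu_j/\kappa_j\ge\delta_0$. Then
$$(\lambda_j-1)\mu_j\sigma_j(1+\mu_j\sigma_j)\le(k-b_j)\,\bar\tau\,(1+b_j\bar\tau).$$
The right-hand side is at most $1$ exactly when $k\bar\tau\le b_j\bar\tau+(1+b_j\bar\tau)^{-1}$. This follows from (b), because $s+(1+s)^{-1}$ is increasing for $s\ge0$. The same observation shows that $k\bar\tau\le1$ implies (b).

Let $u(t)$ be a positive solution, and define $z(t),y(t),p(t)$ as in (i). Below, $C$ denotes constants which depend on this solution but not on time. The components along $(e_j)$ satisfy
\begin{equation}\label{zj}
z_j'(t)=-\mu_jz_j(t)+\kappa_j\int y_j(t-s)\,d\nu_j(s).
\end{equation}
Put $\zeta(t)=Sy(t)$ for $t\ge0$ and $\zeta(t)=0$ for $t<0$, and define $\xi_j$ by
$$\xi_j'(t)=-\mu_j\xi_j(t)+\mu_j\int\zeta_j(t-s)\,d\nu_j(s),\qquad\xi_j(0)=0 .$$
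We apply Lemma \ref{freq} to each component and add. This shows that $\xi(t)=\sum_j\xi_j(t)e_j$ belongs to $H$ for a.e.\ $t$, and that for all $T>0$
\begin{equation}\label{en}
\int_0^T\|\xi\|^2dt\le\int_0^T\|\zeta\|^2dt\le CT,\qquad\int_0^TQ(\xi,\zeta)\,dt\le0 .
\end{equation}

The components of $S\xi$ solve \eqref{zj} with zero initial value and with $y$ replaced by $0$ on $[-\tau,0)$. Therefore $\epsilon(t):=z(t)-S\xi(t)$ solves $\epsilon'=-M\epsilon$ with a bounded forcing term which vanishes for $t>\tau$, and $\|\epsilon(t)\|\le Ce^{-\delta t}$.

Now apply Lemma \ref{key} to $\xi(t)$ and $p(t)$. We have $S\xi=z-\epsilon$ and $S(pS\xi)=\zeta-S(p\epsilon)$. Since $p$, $z$ and $\zeta$ are bounded, \eqref{keyineq} gives
$$\cD(u(t))\le Q(\xi(t),\zeta(t))+Ce^{-\delta t}(1+\|\xi(t)\|)\quad\text{for a.e.\ }t .$$
By the first estimate in \eqref{en}, the last term is integrable on $[0,\infty)$. By the second,
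$$\int_0^\infty\cD(u(t))\,dt<\infty .$$

\smallskip
(iv) \emph{Convergence.} The function $\cD(u(t))$ is uniformly continuous, so it tends to $0$. Thus every limit point $w=\lim u(t_n)$ in $H$, with $t_n\to\infty$, satisfies $w(x)\in\{0,u^*(x)\}$ a.e.

Suppose that $w\ne0$. By uniform continuity and precompactness, there are $\varepsilon>0$ and a subsequence along which $u(t_n-\varepsilon)\to w'\ne0$. By \eqref{smooth}, $w\ge e^{-\varepsilon M}w'$. So $w$ is positive, and $w=u^*$.

The set of limit points is therefore contained in $\{0,u^*\}$. It is connected, and it is not $\{0\}$ by Theorem \ref{thr}. Hence $u(t)\to u^*$ in $H$, and then uniformly.
\end{proof}

Lemma \ref{key} also applies to populations with discrete generations.

\begin{cor}\label{ide}
Let $\Omega\subset\R^N$ be the closure of a bounded open set. Let $G$ be an integral operator on $\Omega$ whose kernel is continuous, strictly positive, symmetric and positive semidefinite. Assume (H3), (H4) and $\rho(\beta)>1$. Then the recursion $u_{n+1}=Gf(u_n)$ has a unique positive fixed point $u^*$. If $\rho(k)\le1$, then $u_n\to u^*$ uniformly for every bounded $u_0\ge0$, $u_0\ne0$.
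\end{cor}

\begin{proof}
The existence proof in Theorem \ref{thr} and steps (i), (ii) above apply without change. Put $\xi_n=S(f(u_{n-1})-f(u^*))$, so that $S\xi_n=u_n-u^*$. Lemma \ref{key} with $\Lambda=I$ gives $2\cD(u_n)\le\|\xi_n\|^2-\|\xi_{n+1}\|^2$, and so $\cD(u_n)\to0$.

The sequence is precompact in $C(\Omega)$. Its limit points are zero or positive, hence equal to $0$ or $u^*$. Both are fixed points, so $u_n$ converges to one of them. With $\psi$ as in Theorem \ref{thr}, we have $\ip{\beta\psi}{u_{n+1}}=\rho(\beta)\ip\psi{f(u_n)}\ge\ip{\beta\psi}{u_n}>0$ when $u_n$ is small. This excludes the limit $0$.
\end{proof}

\section{Uniqueness without reversibility}

If adults and juveniles disperse according to different laws, the equilibria still solve an equation
\begin{equation}\label{Ham}
u(x)=\int_\Omega G(x,y)f(y,u(y))\,dm(y),
\end{equation}
but $G$ need not be symmetric. In this section, $\Omega$ is a compact metric space, possibly finite, and $m$ is a finite Borel measure with full support. The kernel $G\ge0$ is continuous, and strictly positive on $\Omega_0\times\Omega_0$ for a set $\Omega_0$ of full measure. We call $f=ug$ \emph{sublinear} if $g$ and $\partial f/\partial u$ are continuous on $\Omega\times[0,\infty)$, and $g$ is positive and strictly decreasing in $u$. Nonzero nonnegative solutions of \eqref{Ham} are positive on $\Omega_0$.

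\begin{defn}
The kernel $G$ has \emph{property (P)} if the following holds. For all distinct points $x_1,\dots,x_n$, with $\Gamma=[G(x_i,x_j)]$, and all diagonal matrices $E\ge0$ with $r(\Gamma E)<1$, the principal minors of $R=(I-\Gamma E)^{-1}\Gamma$ are nonnegative.
\end{defn}

\begin{thm}\label{char}
If $G$ has property (P), then \eqref{Ham} has at most one positive solution for every sublinear $f$. Conversely, if $G>0$ on $\Omega\times\Omega$ and (P) fails, there are continuous $\beta,c>0$ such that \eqref{Ham}, with $f$ given by \eqref{Ricker}, has two positive solutions.
\end{thm}

\begin{proof}
(i) \emph{Determinants.} For a finite measure $\nu$ on $\Omega$, signed or complex, let
$$D(\nu)=1+\sum_{n\ge1}\frac{(-1)^n}{n!}\int\det[G(x_i,x_j)]\,d\nu(x_1)\cdots d\nu(x_n)$$
be the Fredholm determinant. For continuous $p$, $D(p\,dm)=0$ if and only if $w=G(pw)$ has a nonzero continuous solution. For $\nu=\sum p_i\delta_{x_i}$ we have $D(\nu)=\det(I-\Gamma P)$, where $P=\diag(p_i)$. By Hadamard's inequality, if $\nu_n\to\nu$ in the weak-$*$ sense, then $D(\lambda\nu_n)\to D(\lambda\nu)$ uniformly for $|\lambda|\le1$.

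Call $\nu\ge0$ \emph{subcritical} if $D(\lambda\nu)\ne0$ for $|\lambda|\le1$, that is, if the corresponding operator has spectral radius less than $1$. In that case $D(\nu)>0$, and if $\nu_n\to\nu$ then $\nu_n$ is subcritical for large $n$. Finally, for $E,R$ as in the definition and $F=\diag(F_i)$,
\begin{equation}\label{minors}
\det(I-\Gamma(E-F))=\det(I-\Gamma E)\sum_{Z\subset\{1,\dots,n\}}\det R[Z]\prod_{i\in Z}F_i ,
\end{equation}
where $R[Z]$ is a principal submatrix and the term for $Z=\emptyset$ equals $1$.

\smallskip
(ii) \emph{Sufficiency.} Suppose that $u\ne v$ are positive solutions. Then $w=u-v$ solves $w=G(pw)$, where $p=\int_0^1\partial_uf(\cdot,v+sw)\,ds$ is continuous. Let $q=g(\cdot,u)$. Sublinearity and the identity $(q-p)w=v(g(\cdot,v)-g(\cdot,u))$ show that $p^+\le q$, with strict inequality on a set of positive measure.

We claim that $r:=r(Gp^+)<1$. If $r>0$, the Krein--Rutman theorem gives $\varphi\ge0$, positive on $\Omega_0$, with $\int G(x,y)p^+(x)\varphi(x)\,dm(x)=r\varphi(y)$. Integrating against $qu$ and using $G(qu)=u$, we get $r\int\varphi qu=\int\varphi p^+u<\int\varphi qu$, as claimed.

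Take Borel partitions $\{\Omega_i\}$ with diameters tending to $0$, points $x_i\in\Omega_i$, and $\nu_n=\sum p(x_i)m(\Omega_i)\delta_{x_i}$. Then $\nu_n\to p\,dm$ and $\nu_n^+\to p^+dm$. For large $n$, $\nu_n^+$ is subcritical, and (P) and \eqref{minors} give $D(\nu_n)\ge D(\nu_n^+)$. In the limit, $D(p\,dm)\ge D(p^+dm)>0$. Hence $w=0$, a contradiction.

\smallskip
(iii) \emph{Necessity.} Suppose that $\det R[Z]<0$. Let $F_i$ be a large constant for $i\in Z$ and $0$ otherwise, and put $P=E-F$. By \eqref{minors}, $\det(I-\Gamma P)<0$, while $r(\Gamma P^+)\le r(\Gamma E)<1$. Replace the point masses by continuous bumps with small disjoint supports. This gives a continuous $p$ with $D(p\,dm)<0$ and $r(Gp^+)<1$. After multiplying $p$ by a suitable number in $(0,1)$, we have $D(p\,dm)=0$. So $w=G(pw)$ for some real $w\ne0$.

Choose a constant $s>0$ such that $q=p^++s$ satisfies $r(Gq)=1$, and take a strictly positive $u$ with $u=G(qu)$. Scale $w$ so that $u+\theta w>0$ for all $\theta$ between $p/q$ and $1$, and define
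$$c=\int_{p/q}^1\frac{d\theta}{u+\theta w}>0,\qquad\beta=qe^{cu}.$$
Then $e^{-cw}=(u+pw/q)/(u+w)$. For $f$ as in \eqref{Ricker}, this gives $f(u)=qu$ and $f(u+w)=qu+pw$. Hence $u$ and $u+w$ both solve \eqref{Ham}.
\end{proof}

A kernel on a subset of $\R$ is \emph{totally nonnegative} if $\det[G(x_i,y_j)]\ge0$ whenever $x_1<\dots<x_n$ and $y_1<\dots<y_n$. For matrices, part (ii) below is a form of the eigenvalue monotonicity studied in \cite{ES,Friedland}; we include a proof.

\begin{thm}\label{classes}
(i) A symmetric kernel has property (P) if and only if it is positive semidefinite.

(ii) Every totally nonnegative kernel has property (P).
\end{thm}

\begin{proof}
(i) Necessity is the case $E=0$. If $\Gamma$ is positive semidefinite, so is each term of $R=\sum_{l\ge0}\Gamma(E\Gamma)^l$.

(ii) Call a matrix TP if all its minors are positive, and let $J=\diag((-1)^i)$. We use three classical facts \cite{Pinkus}: every totally nonnegative matrix is a limit of TP matrices; a TP matrix has real positive eigenvalues; and if $B$ is TP, so is $JB^{-1}J$.

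By continuity we may suppose that $\Gamma$ is TP and $E$ is invertible. Put $B=E^{1/2}\Gamma E^{1/2}$ and $N=JB^{-1}J$. Then $N$ is TP, and all its eigenvalues exceed $1$. Let $N'$ be obtained by deleting row and column $i$. For $\lambda\in[0,1]$, Cramer's rule gives
$$\det(N'-\lambda I)=\det(N-\lambda I)\sum_{l\ge0}\lambda^l(N^{-l-1})_{ii}>0,$$
because $JN^{-1}J$ has positive entries. Thus $N'$ is again TP with all eigenvalues greater than $1$. By induction, all principal minors of $N-I$ are positive. The same is then true for $B^{-1}-I$, and for $R=E^{-1/2}(B^{-1}-I)^{-1}E^{-1/2}$.
\end{proof}

In one space dimension, no relation between the two stages is therefore needed.

\begin{cor}
On a bounded interval, let $L_1,L_2$ be operators of the form $-(d(x)v')'+b(x)v'+\delta(x)v$, with smooth coefficients, $d,\delta>0$, and a Dirichlet or Neumann condition at each endpoint. For every $\tau>0$ and every sublinear $f$, the equation
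$$u_t=-L_1u+e^{-\tau L_2}f(u(t-\tau))$$
has at most one positive steady state.
\end{cor}

\begin{proof}
The kernels of $L_1^{-1}$ and $e^{-\tau L_2}$ are continuous, positive in the interior, and totally nonnegative \cite{GK,KM}. By the Cauchy--Binet formula, so is the kernel of their product. Apply Theorems \ref{char} and \ref{classes}.
\end{proof}

\begin{exmp}
Uniqueness can fail with three patches, even if both stages disperse symmetrically. Consider $x'=-Mx+e^{-L}f(x(t-1))$, where
$$M=\begin{pmatrix}2&0&-1\\0&1&0\\-1&0&2\end{pmatrix},\qquad L=\begin{pmatrix}3&-3&0\\-3&11&-8\\0&-8&8\end{pmatrix}.$$
The matrix $G=M^{-1}e^{-L}$ has positive entries and positive determinant. The eigenvalues of $L$ are $0,4,18$, with eigenvectors $(1,1,1)$, $(3,-1,-2)$, $(1,-5,4)$. Hence
$$(G^{-1})_{11}=2(e^L)_{11}-(e^L)_{13}=\tfrac13+\tfrac{12}7e^4-\tfrac1{21}e^{18}<0 .$$
So $G$ has a negative principal minor of order two. By Theorem \ref{char}, some choice of $\beta_i,c_i>0$ in \eqref{Ricker} produces two positive equilibria.
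\end{exmp}

\section{An application to Nicholson systems}

Let $f$ be given by \eqref{Ricker}, with $\beta,c\in L^\infty$ positive and $c$ bounded away from $0$. Then (H3) holds. The derivative of $ue^{-u}$ is at least $-e^{-2}$, with equality only at $u=2$. So (H4) holds with $k=e^{-2}\beta$, for which $\rho(k)=e^{-2}R_0$. It also holds with the constant $k=e^{-2}\|\beta\|_\infty$. Theorems \ref{thr} and \ref{main} now give the following result.

\begin{thm}\label{nich}
Consider \eqref{eq} with the nonlinearity \eqref{Ricker}, and assume (H1), (H2). If $R_0\le1$, all positive solutions tend to $0$. If $R_0>1$, there is a unique positive equilibrium. It attracts all positive solutions if
$$R_0\le e^2\qquad\text{or}\qquad(e^{-2}\|\beta\|_\infty-\delta_0)\,\bar\tau\,(1+\delta_0\bar\tau)\le1,$$
and in particular if $\|\beta\|_\infty\bar\tau\le e^2$.
\end{thm}

\begin{cor}
Consider \eqref{SWZ} with $\alpha\ge0$ and the nonlinearity \eqref{Ricker} with constant $\beta$. Let $\lambda_1$ be the principal eigenvalue of $-\Delta$ under the Dirichlet or Neumann condition imposed. Then
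$$R_0=\frac{\beta e^{-\alpha\lambda_1}}{\delta+d\lambda_1}.$$
The positive steady state exists and is unique for all $R_0>1$. It is globally attractive for all $\tau$ if $1<R_0\le e^2$.
\end{cor}

For the Dirichlet problem $R_0<\beta/\delta$, so this range is new even for $\alpha=0$: it allows arbitrarily large ratios $\beta/\delta$ when $\lambda_1$ is large. Likewise, Corollary \ref{ide} gives global attractivity for $1<R_0\le e^2$ in the Ricker integrodifference equation with a Gaussian, Laplace or Cauchy kernel.

We turn to the optimality of $e^2$ for the system
\begin{equation}\label{NS}
x_i'(t)=-d_ix_i(t)+\sum_{j\ne i}a_{ij}x_j(t)+\beta_i\int_{[0,\tau]}x_i(t-s)e^{-c_ix_i(t-s)}d\eta(s),
\end{equation}
with $\beta_i,c_i>0$, $i=1,\dots,n$. Suppose that $M=\diag(d_i)-A$ is an irreducible non-singular M-matrix. Put $B=\diag(\beta_i)$, so that $R_0=r(M^{-1}B)$.

\begin{lem}\label{hur}
If $\nu$ is analytic near $0$ and $\nu(0)<-1$, then for all large $\tau$ the equation $e^{\lambda\tau}=\nu(\lambda)$ has a root with $\re\lambda>0$.
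\end{lem}

\begin{proof}
By Hurwitz's theorem, $e^w-\nu(w/\tau)$ has a zero close to $\log|\nu(0)|+i\pi$ when $\tau$ is large.
\end{proof}

\begin{thm}\label{iff}
Fix $M$ and $B$ with $R_0>1$.

(i) If $R_0\le e^2$, every positive equilibrium of \eqref{NS} is locally asymptotically stable, for all $c_i$, $\tau$ and $\eta$.

(ii) If $R_0>e^2$, there are $c_i>0$ for which \eqref{NS} has a positive equilibrium that is unstable for all large discrete delays.

(iii) Suppose that the network is reversible. Then \eqref{NS} has a globally asymptotically stable positive equilibrium for all $c_i$, $\tau$ and $\eta$ if and only if $R_0\le e^2$.
\end{thm}

\begin{proof}
(i) At a positive equilibrium $x^*$, let $q_i=\beta_ie^{-c_ix_i^*}$, $p_i=q_i(1-c_ix_i^*)$ and $P=\diag(p_i)$. Then $-e^{-2}\beta_i\le p_i<q_i$. Write $s(\cdot)$ for the spectral bound. Since $Mx^*=\diag(q_i)x^*$, we have $s(P-M)<0$. Since $R_0\le e^2$, we have $s(-P-M)\le s(e^{-2}B-M)\le0$. The spectral bound of a cooperative matrix is a convex function of its diagonal \cite{Cohen}. Hence $s(\theta P-M)<0$ for $-1<\theta\le1$.

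Suppose that $\lambda$ is a characteristic root with $\re\lambda\ge0$. Then $(\lambda+M)v=wPv$ for some $v\ne0$, where $w=\int e^{-\lambda s}d\eta(s)$ satisfies $|w|\le1$. Therefore
$$(d_i-p_i\re w)|v_i|\le|\lambda+d_i-p_iw|\,|v_i|\le\sum_{j\ne i}a_{ij}|v_j|,\qquad i=1,\dots,n .$$
This gives $s((\re w)P-M)\ge0$, so $w=-1$, and in particular $\lambda\ne0$. But then $|\lambda+d_i+p_i|>d_i+p_i$ for all $i$, and the same inequalities give $s(-P-M)>0$. This is a contradiction.

(ii) Let $\psi$ be a Perron vector of $M^{-1}B$ and $c_i=(\log R_0)/\psi_i$. Then $\psi$ is an equilibrium, at which $P=(1-\log R_0)R_0^{-1}B$. Thus $M^{-1}P$ has the simple eigenvalue $1-\log R_0<-1$. It extends to an analytic eigenvalue $\nu(\lambda)$ of $(\lambda+M)^{-1}P$. For a discrete delay $\tau$, the roots of $e^{\lambda\tau}=\nu(\lambda)$ are characteristic roots, and Lemma \ref{hur} applies.

(iii) Combine (i) and (ii) with Theorem \ref{nich} and Example \ref{expatch}.
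\end{proof}

\begin{rmk}
The number $R_0$ lies between the smallest and the largest of the quotients in \eqref{Far}. Hence \eqref{Far}, as well as the condition in \cite{FariaRost}, implies $1<R_0\le e^2$. The converse is false. Take
\begin{equation}\label{M2}
M=\begin{pmatrix}2&-1\\-1&2\end{pmatrix},
\end{equation}
with $\beta_1=9$, $\beta_2=1$ and $c_1=c_2=1$. Then $R_0=(10+\sqrt{73})/3<e^2$. With $\theta=v_2/v_1$, the first condition in \eqref{Far} requires $9<(2-\theta)e^{2\min(\theta,1/\theta)}$, whereas the right-hand side never exceeds $e^2$. Moreover, Theorem \ref{iff} holds for all $c_i$, and in this example $c_2x_2^*\to\infty$ as $c_2\to\infty$. So no pointwise bound of the type $c_ix_i^*\le2$ is involved.
\end{rmk}

The criteria in \cite{Faria,FariaRost} allow a different delay in each patch. The first example below shows that no criterion in terms of $R_0$ alone can do so. The second shows that symmetry of the juvenile dispersal cannot replace positive semidefiniteness.

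\begin{exmp}
Take $M$ as in \eqref{M2}, with no delay in patch 1 and a delay $\tau$ in patch 2. For small $\varepsilon>0$, put $q_1=2-(2-\varepsilon)^{-1}$ and
$$\beta_1=q_1e^{\varepsilon^2},\qquad c_1=\frac{\varepsilon^2}{2-\varepsilon},\qquad\beta_2=\varepsilon e^3,\qquad c_2=3 .$$
Then $(2-\varepsilon,1)$ is an equilibrium, and $R_0\to1$ as $\varepsilon\to0$. With $p_1=q_1(1-\varepsilon^2)$, the characteristic equation reads
$$e^{\lambda\tau}=\nu(\lambda):=\frac{-2\varepsilon}{\lambda+2-(\lambda+2-p_1)^{-1}} .$$
Since $\nu(0)=-2+O(\varepsilon)$, the equilibrium is unstable for large $\tau$.
\end{exmp}

\begin{exmp}
Suppose that two patches exchange all their offspring:
$$x_1'(t)=-x_1(t)+f_2(x_2(t-\tau)),\qquad x_2'(t)=-x_2(t)+f_1(x_1(t-\tau)),$$
with $f_1(u)=ue^{(1-u)/4}$ and $f_2(u)=ue^{3(1-u)}$. Here $R_0=e^{13/8}<e^2$. The characteristic equation at $(1,1)$ is $e^{2\lambda\tau}=-\frac32(\lambda+1)^{-2}$, so this equilibrium is unstable for large $\tau$.
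\end{exmp}

\begin{rmk}
Two questions are left open. First, for non-reversible networks we have only proved the local statement in Theorem \ref{iff}(i), and we do not know whether global attractivity holds. Second, the condition $\|\beta\|_\infty\bar\tau\le e^2$ has the right form, but its constant is not claimed to be optimal. For \eqref{N} with $\beta=e^3\delta$, the equilibrium is unstable when $\beta\tau>2\pi e^3/(3\sqrt3)\approx24.3$, so the best constant lies between $e^2$ and this value.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AD} W.N. Anderson, R.J. Duffin, Series and parallel addition of matrices, J. Math. Anal. Appl. 26 (1969), 576--594.

\bibitem{BIT} L. Berezansky, L. Idels, L. Troib, Global dynamics of Nicholson-type delay systems with applications, Nonlinear Anal. Real World Appl. 12 (2011), 436--445.

\bibitem{BO} H. Brezis, L. Oswald, Remarks on sublinear elliptic equations, Nonlinear Anal. 10 (1986), 55--64.

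\bibitem{Cohen} J.E. Cohen, Convexity of the dominant eigenvalue of an essentially nonnegative matrix, Proc. Amer. Math. Soc. 81 (1981), 657--658.

\bibitem{Davies} E.B. Davies, Heat Kernels and Spectral Theory, Cambridge Univ. Press, 1989.

\bibitem{ES} G.M. Engel, H. Schneider, The Hadamard--Fischer inequality for a class of matrices defined by eigenvalue monotonicity, Linear Multilinear Algebra 4 (1976), 155--176.

\bibitem{Faria} T. Faria, Periodic solutions for a non-monotone family of delayed differential equations with applications to Nicholson systems, J. Differential Equations 263 (2017), 509--533; arXiv:1607.05041.

\bibitem{FariaRost} T. Faria, G. R\"ost, Persistence, permanence and global stability for an $n$-dimensional Nicholson system, J. Dynam. Differential Equations 26 (2014), 723--744.

\bibitem{Friedland} S. Friedland, Weak interlacing properties of totally positive matrices, Linear Algebra Appl. 71 (1985), 95--100.

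\bibitem{GK} F.R. Gantmacher, M.G. Krein, Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems, AMS Chelsea, 2002.

\bibitem{GYZ} Z. Guo, Z. Yang, X. Zou, Existence and uniqueness of positive solution to a non-local differential equation with homogeneous Dirichlet boundary condition: a non-monotone case, Commun. Pure Appl. Anal. 11 (2012), 1825--1838.

\bibitem{GBN} W.S.C. Gurney, S.P. Blythe, R.M. Nisbet, Nicholson's blowflies revisited, Nature 287 (1980), 17--21.

\bibitem{KM} S. Karlin, J. McGregor, Coincidence probabilities, Pacific J. Math. 9 (1959), 1141--1164.

\bibitem{Kras} M.A. Krasnosel'skii, Positive Solutions of Operator Equations, Noordhoff, Groningen, 1964.

\bibitem{LSZZ} D. Liang, J.W.-H. So, F. Zhang, X. Zou, Population dynamic models with nonlocal delay on bounded domains and their numerical computations, Differential Equations Dynam. Systems 11 (2003), 117--139.

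\bibitem{Mei} M. Mei, L. Yang, H. Hu, D. Xu, Threshold convergence to steady states for nonlocal reaction-diffusion equations with time delay in bounded domain, J. Differential Equations 441 (2025), 113474.

\bibitem{Pinkus} A. Pinkus, Totally Positive Matrices, Cambridge Univ. Press, 2010.

\bibitem{SV} A.M. Sanz, V.M. Villarragut, Attractors in almost periodic Nicholson systems and some numerical simulations, arXiv:2306.09685.

\bibitem{SWZ} J.W.-H. So, J. Wu, X. Zou, A reaction-diffusion model for a single species with age structure. I. Travelling wavefronts on unbounded domains, Proc. R. Soc. Lond. A 457 (2001), 1841--1853.

\bibitem{SoYang} J.W.-H. So, Y. Yang, Dirichlet problem for the diffusive Nicholson's blowflies equation, J. Differential Equations 150 (1998), 317--348.

\bibitem{YZ08} T. Yi, X. Zou, Global attractivity of the diffusive Nicholson blowflies equation with Neumann boundary condition: a non-monotone case, J. Differential Equations 245 (2008), 3376--3388.

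\bibitem{YZ13} T. Yi, X. Zou, On Dirichlet problem for a class of delayed reaction-diffusion equations with spatial non-locality, J. Dynam. Differential Equations 25 (2013), 959--979.

\bibitem{YuanChen} Y. Yuan, H. Chen, Global dynamics for a class of non-monotone time-delayed reaction-diffusion equations, Adv. Difference Equ. (2018), Paper 55.

\bibitem{Zames} G. Zames, On the input-output stability of time-varying nonlinear feedback systems, Part II, IEEE Trans. Automat. Control 11 (1966), 465--476.

\bibitem{ZuoShi} W. Zuo, J. Shi, Existence and stability of steady state solutions of reaction-diffusion equations with nonlocal delay effect, arXiv:2001.11952.

\end{thebibliography}
\end{document}
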